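\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\title{\normalsize\textbf{FRACTIONAL BROWNIAN FIELDS ON RIEMANNIAN PRODUCTS AND ON OPEN MANIFOLDS OF NONNEGATIVE CURVATURE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the existence problem for fractional Brownian fields, for all values of the Hurst parameter $H$, in two classes of complete Riemannian manifolds: products of two manifolds of dimension at least two, and noncompact manifolds of nonnegative sectional curvature. In both classes a field exists, for some $H>0$, only on Euclidean space. For L\'evy's Brownian motion ($H=\frac12$) the same holds for all products, whatever the dimensions of the factors. For $N\times\R$ we express the admissible range of $H$ exactly in terms of that for $N$. We also list all symmetric spaces that carry a fractional Brownian field.

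The method is to integrate the field in one variable against a suitable measure. The result is a smoother Gaussian field in the remaining variable, and its existence restricts the geodesics very strongly.
\end{abstract}

\section{Introduction}

A fractional Brownian field with Hurst parameter $H>0$ on a metric space $(E,d)$ is a centered Gaussian field $(X(x))_{x\in E}$ such that
\begin{equation}\label{e:1.1}
\E\big(X(x)-X(y)\big)^2=d(x,y)^{2H},\qquad x,y\in E.
\end{equation}
For $H=\frac12$ it is L\'evy's Brownian motion. The field exists if and only if the kernel $d^{2H}$ is of negative type. This happens precisely when $2H\le\beta(E)$, where the number $\beta(E)\in[0,\infty]$ is called the fractional index of $E$ (see \cite{I12}). It is also known as the generalized roundness. Thus $\beta(E)=0$ means that there is no field for any $H$.

The question of which Riemannian manifolds carry such fields goes back to L\'evy \cite{Le}. The index is $2$ for Euclidean spaces and $1$ for spheres and for real and complex hyperbolic spaces, while it is $0$ for quaternionic hyperbolic spaces (\cite{G}, \cite{FH}, \cite{I05}). L\'evy's Brownian motion on symmetric spaces was studied in \cite{Mo} and \cite{Ko}. It exists on simply connected surfaces of nonpositive curvature \cite{MC}, and it does not exist on closed manifolds of dimension at least two with nontrivial fundamental group (\cite{HKM}, \cite{V2}). The value $H=1$ forces flatness \cite{FLH}. Much less is known for small $H$, where existence is a weaker requirement and is harder to exclude.

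For products the following was known. A necessary condition in the case $H=\frac12$ was given in \cite{HKM}. Venet \cite{V1} proved that the cylinder has index $0$, and so does every Riemannian product containing a minimal closed geodesic, that is, an isometric copy of a circle. Even a closed manifold need not contain such a geodesic \cite{Ho}. Recently Li \cite{Li} observed that if $d^\beta$ is of negative type on $E\times\R$, $0<\beta<1$, then $d^{1+\beta}$ is of negative type on $E$. He deduced that the product of the hyperbolic plane with a line has index $0$. A similar shift of the exponent is known for normed spaces \cite{KK}.

Our first result (Theorem \ref{t:prod}) requires no assumption on curvature, topology or closed geodesics. A product of two complete manifolds of dimension at least two has index $0$ unless it is Euclidean, and no product other than Euclidean space carries L\'evy's Brownian motion. For the products $N\times\R$ we show that the index is the positive part of $\beta(N)-1$, unless $N$ is Euclidean. We do not decide whether this number can be positive. That is exactly the question of Aurzada and Helmer \cite{AH} about fields with $H>\frac12$, restricted to complete manifolds.

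The second result (Theorem \ref{t:nonneg}) concerns manifolds that need not be products. A complete noncompact manifold of nonnegative sectional curvature has index $0$ unless it is Euclidean. For instance, no fractional Brownian field exists on a paraboloid of any dimension $n\ge2$. As an application of the first result and its method we also determine the symmetric spaces of positive index (Theorem \ref{t:sym}).

The proofs share one idea. Given a field $X$ on $E\times F$ and a measure $\mu$ on $F$, we study the field
\begin{equation}\label{e:1.2}
\big(\langle X(x,\cdot),\mu\rangle\big)_{x\in E}.
\end{equation}
If $\mu$ is Lebesgue measure on a segment and $H<\frac12$, the local Hurst parameter of \eqref{e:1.2} is $H+\frac12$. This is too much regularity for $E$ to have a cut point. If $\mu$ is spread over a large two-dimensional set, then after normalization \eqref{e:1.2} approaches a field with $H=1$, and so $E$ is flat. On a manifold of nonnegative curvature a suitable direction of integration appears in a scaling limit.

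We use the following conventions:\\
manifold: smooth, connected, without boundary, of positive dimension, endowed with its geodesic distance $d$;\\
$E\times F$: the product with distance $(d_E^2+d_F^2)^{1/2}$;\\
Euclidean: isometric to some $\R^n$;\\
Hilbertian: isometric to a subset of a Hilbert space or, equivalently, such that $d^2$ is of negative type;\\
line: a subset isometric to $\R$;\\
$T$-separated set: a set whose distinct points are at distance at least $T$.\\
The letters $c,C$ denote positive constants which may change from line to line.

The results are stated and discussed in Section 2 and proved in Section 3.

\section{Results}

\subsection{Products}

\begin{thm}\label{t:prod}
Let $M=M_1\times M_2$, where $M_1,M_2$ are complete Riemannian manifolds, and assume that $M$ is not Euclidean.\\
(a) If $\dim M_1\ge2$ and $\dim M_2\ge2$, then $\beta(M)=0$.\\
(b) In all dimensions $\beta(M)<1$. In particular, $M$ does not carry L\'evy's Brownian motion.\\
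(c) If $\beta(M)>0$, then $M=N\times\R$, where $N$ has no cut points and is not a product, $1<\beta(N)<2$, and $\beta(M)=\beta(N)-1$.
\end{thm}

The theorem follows from three propositions. The first extends the result of \cite{V1} on products, since a manifold with a minimal closed geodesic has cut points.

\begin{prop}\label{p:cut}
Let $N$ be a complete Riemannian manifold with a cut point, for example a closed one. Then $\beta(N\times[0,\varepsilon])=0$ for every $\varepsilon>0$.
\end{prop}

The other two hold for arbitrary metric spaces.

\begin{prop}\label{p:growth}
Let $0<\beta<2$ and let $E,F$ be metric spaces such that $d^\beta$ is of negative type on $E\times F$. Assume that for every $T>0$
\begin{equation}\label{e:2.1}
\inf_A\frac{(\diam A)^{2-\beta}}{|A|}=0,
\end{equation}
where $A$ runs over the finite $T$-separated subsets of $F$ with $|A|\ge2$. Then $E$ is Hilbertian.
\end{prop}

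\begin{prop}\label{p:line}
Let $0<\beta<1$ and let $E$ be a metric space. Then $d^\beta$ is of negative type on $E\times\R$ if and only if $d^{1+\beta}$ is of negative type on $E$. Consequently, if $E$ is not Hilbertian, then
\begin{equation}\label{e:2.2}
\beta(E\times\R)=\max\{\beta(E)-1,0\}.
\end{equation}
\end{prop}

\begin{rem}
(a) The ``only if'' part of Proposition \ref{p:line} is due to Li \cite{Li}. We include its short proof.

(b) By Theorem \ref{t:prod} and \eqref{e:2.2}, a non-Euclidean product of complete manifolds with positive index exists if and only if some non-Euclidean complete manifold carries a field with $H>\frac12$. Outside Riemannian geometry this situation does occur: the plane with the $\ell_p$ norm, $1<p<2$, has index at least $p$, so its product with $\R$ has index at least $p-1$. This example also shows that \eqref{e:2.1} cannot be omitted.

(c) Condition \eqref{e:2.1} holds for all $\beta$ if $F$ is a plane, a hyperbolic space or a regular tree of degree at least three. As an illustration, consider the quadratic Wasserstein space over $\R^n$, $n\ge2$. The measures $\frac12(\delta_{a+u}+\delta_{a-u})$, $a,u\in\R^n$, form a copy of $(\R^n/\pm)\times\R^n$. The first factor has non-unique midpoints, so it is not Hilbertian. Hence no positive power of the Wasserstein distance is of negative type.
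\end{rem}

\subsection{Open manifolds of nonnegative curvature}

\begin{thm}\label{t:nonneg}
Let $M$ be a complete noncompact Riemannian manifold of nonnegative sectional curvature. If $M$ carries a fractional Brownian field for some $H>0$, then $M$ is Euclidean.
\end{thm}

\begin{rem}
(a) Nothing is assumed about the volume growth of $M$, and the curvature need not be bounded above or decay at infinity.

(b) Noncompactness is essential, as the sphere shows. The proof uses the sectional curvature bound through Toponogov's comparison in limit spaces. It does not cover manifolds that only have nonnegative Ricci curvature.
\end{rem}

\subsection{Symmetric spaces}

\begin{thm}\label{t:sym}
A Riemannian globally symmetric space carries a fractional Brownian field for some $H>0$ if and only if, up to scale, it is a Euclidean space, a sphere, a real or complex hyperbolic space, or the real projective plane. Moreover, $0<\beta(\R P^2)\le\frac12$.
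\end{thm}

\begin{rem}
Several parts of this list come from earlier work. The irreducible spaces of noncompact type are covered by \cite{FH} and property (T), and the cases containing a cylinder or the product of the hyperbolic plane with a line by \cite{V1} and \cite{Li}. Powers of the distance on projective spaces were studied in \cite{BMN} in terms of Riesz energies. We give direct proofs of what we need about these spaces.
\end{rem}

\section{Proofs}

\subsection{Preliminaries}

A symmetric kernel $\psi$ vanishing on the diagonal is of negative type if $\sum_{i,j}c_ic_j\psi(x_i,x_j)\le0$ whenever $\sum_ic_i=0$. Equivalently, $\psi(x,y)=\E(X(x)-X(y))^2$ for some centered Gaussian field $X$, and then
\begin{multline}\label{e:3.1}
\E\big(X(x')-X(x)\big)\big(X(y')-X(y)\big)\\
=-\tfrac12\big(\psi(x,y)-\psi(x',y)-\psi(x,y')+\psi(x',y')\big).
\end{multline}
Negative type is preserved by positive combinations, pointwise limits and powers with exponent in $(0,1]$ (see \cite{BCR}). So a space of positive index has $d^\beta$ of negative type for some $\beta\in(0,1)$. This property passes to subsets, rescalings and pointed Gromov--Hausdorff limits.

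Let $d^\beta$ be of negative type on $E\times F$, let $X$ be the corresponding field, and let $\mu$ be a finite positive measure on $F$ with compact support. Since $X$ is continuous in $L^2$, the field \eqref{e:1.2} is well defined. By \eqref{e:3.1} its increment between $x$ and $y$ has variance $k_\mu(d(x,y))$, where
\begin{equation}\label{e:3.2}
k_\mu(r)=\iint\Big[\big(r^2+d(a,b)^2\big)^{\beta/2}-d(a,b)^\beta\Big]\mu(da)\mu(db).
\end{equation}
Hence $k_\mu(d)$ is of negative type on $E$. If $\mu$ is Lebesgue measure on a segment of length $R$, then
\begin{equation}\label{e:3.3}
\frac{k_\mu(r)}R=\int_{-R}^R\Big(1-\frac{|u|}R\Big)\Big[(r^2+u^2)^{\beta/2}-|u|^\beta\Big]du.
\end{equation}
For $\beta<1$ the right hand side increases, as $R\to\infty$, to
\begin{equation}\label{e:3.4}
\int_\R\Big[(r^2+u^2)^{\beta/2}-|u|^\beta\Big]du=c_\beta r^{1+\beta},\qquad 0<c_\beta<\infty.
\end{equation}

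The next lemma gives the geometric consequence of the exponent $1+\beta>1$. We refer to \cite{BBI} for Alexandrov spaces, which are always taken complete and finite-dimensional.

\begin{lem}\label{l:main}
Let $Z$ be a complete Riemannian manifold or an Alexandrov space of nonnegative curvature, with more than one point. Assume that the local homology $H_*(Z,Z\setminus\{y\})$ is nonzero for each $y\in Z$. Suppose that $k(d)$ is of negative type on $Z$, where $k(r)=o(r)$ as $r\to0$, and $k$ is $C^2$ with $k'>0$ near every positive value of $d$. Then any two points of $Z$ lie on a line.
\end{lem}

\begin{proof}
We first show that minimal geodesics are unique. Let $\gamma,\sigma:[0,L]\to Z$ be minimal geodesics from $x$ to $y$, parametrized by arc length. For small $h>0$ put
\[
x_h=\gamma(h),\qquad y_h=\sigma(L-h),\qquad D_h=d(x_h,y_h).
\]
Then $d(x_h,y)=d(x,y_h)=L-h$ and $|D_h-L|\le2h$. By \eqref{e:3.1} and the Cauchy--Schwarz inequality,
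\[
\big|k(L)-2k(L-h)+k(D_h)\big|\le2k(h)=o(h).
\]
The expression on the left equals $k'(L)|D_h-L+2h|+O(h^2)$, so
\begin{equation}\label{e:3.5}
D_h=L-2h+o(h).
\end{equation}
Let $\tau_h$ be a minimal geodesic from $x_h$ to $y_h$, and let $a_h$ be its angle at $x_h$ with $\gamma|_{[h,L]}$. Its angle with the part of $\gamma$ leading back to $x$ is $\pi-a_h$. Therefore
\begin{equation}\label{e:3.6}
L-h=d(x,y_h)\le D_h+h\cos a_h+O(h^2).
\end{equation}
In an Alexandrov space this is the hinge comparison. In a manifold it follows from $d(x,y_h)\le d(x,\tau_h(\delta))+D_h-\delta$, with a fixed small $\delta$, and the first variation formula.

By \eqref{e:3.5} and \eqref{e:3.6}, $a_h\to0$. Hence $\tau_h(t)\to\gamma(t)$ for $0\le t<L$. In an Alexandrov space we use the hinge comparison again, in the form $d(\tau_h(t),\gamma(h+t))\le ta_h$, and in a manifold the continuous dependence of geodesics on initial data. The same argument at $y_h$ gives $\tau_h(D_h-t)\to\sigma(L-t)$ for $0\le t<L$. Thus $\gamma=\sigma$.

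Next we extend geodesics, by a standard topological argument (cf.\ \cite[II.5.12]{BH}). Since $Z$ is proper, the unique geodesic $[x,z]$ depends continuously on $z$. So $Z$ contracts to $x$ along these geodesics. Suppose that $y\ne x$ lies on no geodesic $[x,z]$ with $z\ne y$. Then the contraction preserves $Z\setminus\{y\}$. Both $Z$ and $Z\setminus\{y\}$ are then contractible, which contradicts the assumption on local homology.

Hence every minimal geodesic can be prolonged, as a minimal geodesic, beyond either end. The closed set $\{z:y\in[x,z]\}$ must be unbounded, since otherwise it would contain a point farthest from $x$. So $[x,y]$ can be prolonged arbitrarily far in both directions, and the Arzel\`a--Ascoli theorem gives a line through $x$ and $y$.
\end{proof}

\subsection{Proof of Proposition \ref{p:cut}}

Suppose that $d^\beta$ is of negative type on $N\times[0,\varepsilon]$, with $0<\beta<1$. Let $\mu$ be Lebesgue measure on $[0,\varepsilon]$. By \eqref{e:3.3} and \eqref{e:3.4}, $k_\mu(r)\le\varepsilon c_\beta r^{1+\beta}$, and $k_\mu$ is smooth with positive derivative on $(0,\infty)$. A manifold has nonzero local homology at each point, so by Lemma \ref{l:main} any two points of $N$ lie on a line. Applying this to two nearby points of a given geodesic, we see that every geodesic is a line. Hence $N$ has no cut points. \qed

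\subsection{Proof of Proposition \ref{p:growth}}

Let $A\subset F$ be $T$-separated, with $m=|A|\ge2$, and let $\mu$ be the uniform probability measure on $A$. Put
\[
c_A=\frac\beta{2m^2}\sum_{a\ne b}d(a,b)^{\beta-2}\ \ge\ \frac\beta4(\diam A)^{\beta-2}.
\]
By \eqref{e:3.2},
\[
k_\mu(r)=\frac{r^\beta}m+\frac1{m^2}\sum_{a\ne b}d(a,b)^\beta\Big[\Big(1+\frac{r^2}{d(a,b)^2}\Big)^{\beta/2}-1\Big].
\]
For $u\ge0$ we have $\frac\beta2u(1-u)\le(1+u)^{\beta/2}-1\le\frac\beta2u$. Consequently
\begin{equation}\label{e:3.7}
\Big|\frac{k_\mu(r)}{c_A}-r^2\Big|\le\frac{r^4}{T^2}+\frac4\beta\,r^\beta\,\frac{(\diam A)^{2-\beta}}m.
\end{equation}
Let $T\to\infty$, and for each $T$ use \eqref{e:2.1} to choose $A$ so that the last fraction is less than $1/T$. By \eqref{e:3.7}, $d^2$ is a pointwise limit of kernels of negative type on $E$. \qed

\subsection{Proof of Proposition \ref{p:line}}

Necessity follows by letting $R\to\infty$ in \eqref{e:3.3} and using \eqref{e:3.4}.

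To prove sufficiency we start from the spectral formula in the plane,
\[
(r^2+z^2)^{\beta/2}=C\iint_{\R^2}\frac{1-\cos(\xi r+\omega z)}{(\xi^2+\omega^2)^{1+\beta/2}}\,d\xi\,d\omega.
\]
The substitution $\xi=|\omega|\eta$ gives
\begin{equation}\label{e:3.8}
(r^2+z^2)^{\beta/2}=C\int_\R\big(1-g(|\omega|r)\cos\omega z\big)\frac{d\omega}{|\omega|^{1+\beta}},
\end{equation}
where $g(0)=1$ and
\[
g(r)=c\int_\R\frac{\cos r\eta}{(1+\eta^2)^{1+\beta/2}}\,d\eta=c'r^\nu K_\nu(r),\qquad \nu=\frac{1+\beta}2\in\Big(\frac12,1\Big).
\]
Here $K_\nu$ is the modified Bessel function. Define $\varphi$ by $\varphi(r^{1+\beta})=g(r)$. We have $(r^\nu K_\nu)'=-r^\nu K_{\nu-1}$ and $\nu-\beta=1-\nu$. The standard integral representation of $K_{\nu-1}$ therefore gives, with $r=u^{1/(1+\beta)}$,
\[
-\varphi'(u)=Cr^{1-\nu}K_{\nu-1}(r)=C'\int_1^\infty\exp\big(-tu^{1/(1+\beta)}\big)(t^2-1)^{\nu-3/2}dt.
\]
The right hand side is completely monotone in $u$, because $1/(1+\beta)<1$. As $\varphi>0$, the function $\varphi$ is completely monotone as well.

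If $d^{1+\beta}$ is of negative type on $E$, then by Schoenberg's theorem \cite{BCR} the kernel $g(|\omega|d)=\varphi(|\omega|^{1+\beta}d^{1+\beta})$ is positive definite on $E$. Its product with $\cos\omega(z-z')$ is positive definite on $E\times\R$. So \eqref{e:3.8} represents $d^\beta$ as a mixture of kernels of negative type.

Finally, if $E$ is not Hilbertian then $\beta(E)<2$, and \eqref{e:2.2} follows. \qed

\subsection{Proof of Theorem \ref{t:prod}}

Assume that $d^\beta$ is of negative type on $M$ for some $\beta\in(0,1)$. Each factor contains a segment, so by Proposition \ref{p:cut} neither factor has cut points. Thus all their geodesics are lines.

Observe that a Hilbertian manifold whose geodesics are lines is Euclidean. Indeed, its isometric image in a Hilbert space contains the straight line through any two of its points, so this image is an affine subspace.

Suppose that $\dim M_2\ge2$. We check \eqref{e:2.1} for $F=M_2$. Fix $o\in M_2$ and $T>0$. The sphere $S_j$ of center $o$ and radius $jT$ is the image under $\exp_o$ of a round sphere, so it is connected. For $p\in S_j$, the line through $p$ and $o$ meets $S_j$ again at distance $2jT$ from $p$. Hence $S_j$ contains points at distances $0,T,\dots,2jT$ from $p$, and these $2j+1$ points are $T$-separated. Points of different spheres $S_j$ are also at distance at least $T$. Taking the union over $j=0,\dots,m$ we obtain a $T$-separated set $A$ with
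\[
|A|=(m+1)^2,\qquad \diam A\le2mT.
\]
Letting $m\to\infty$ gives \eqref{e:2.1}. By Proposition \ref{p:growth}, $M_1$ is Hilbertian, hence Euclidean.

If both dimensions are at least two, the same applies with the factors interchanged, and $M$ is Euclidean. This proves (a).

Otherwise one factor is one-dimensional without cut points, so $M=N\times\R$. Since $M$ is not Euclidean, $N$ is not Hilbertian. By \eqref{e:2.2}, $1<\beta(N)<2$ and $\beta(M)=\beta(N)-1<1$. This proves (b). Applying (b) to $N$ shows that $N$ is not a product, which completes the proof of (c). \qed

\subsection{Proof of Theorem \ref{t:nonneg}}

We may assume that $n=\dim M\ge2$ and that $d^\beta$ is of negative type, with $0<\beta<1$. Let $v(p,r)$ be the volume of the ball $B(p,r)$ divided by the volume of a ball of radius $r$ in $\R^n$. By the Bishop--Gromov theorem, $v(p,r)$ is non-increasing in $r$ and tends to $1$ as $r\to0$. Its limit $v_\infty$ as $r\to\infty$ does not depend on $p$, and $v_\infty=1$ only if $M$ is Euclidean.

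We need the following facts (see \cite[Ch.\ 10]{BBI}, \cite{BGP}, \cite{Ka}).
\begin{itemize}
\item[(i)] For any $p_i\in M$ and $r_i>0$, a subsequence of $(M,d/r_i,p_i)$ converges in the pointed Gromov--Hausdorff sense to an Alexandrov space $(Y,p)$ of nonnegative curvature. If $p_i$ is constant and $r_i\to\infty$, then $Y$ is a Euclidean cone.
\item[(ii)] If $v(p_i,r_i)$ stays away from $0$, then $Y$ has dimension $n$, and the volumes of the rescaled unit balls converge to the $n$-dimensional Hausdorff measure of $B(p,1)$. By Perelman's stability theorem, $Y$ is then a topological manifold without boundary.
\item[(iii)] An Alexandrov space of nonnegative curvature that contains a line is isometric to $Z\times\R$, where $Z$ is again such a space.
\end{itemize}

We claim that \emph{a limit $Y$ as in} (ii) \emph{is isometric to $\R^n$ whenever it contains a line or is a cone}. Note that $d^\beta$ is of negative type on $Y$.

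Suppose first that $Y$ contains a line, so that $Y=Z\times\R$. By the K\"unneth formula,
\begin{equation}\label{e:3.9}
H_{n-1}(Z,Z\setminus\{y\})\cong H_n\big(Z\times\R,(Z\times\R)\setminus\{(y,0)\}\big)\cong\Z,\qquad y\in Z.
\end{equation}
By Proposition \ref{p:line}, $d^{1+\beta}$ is of negative type on $Z$. Lemma \ref{l:main} shows that any two points of $Z$ lie on a line. By (iii), $Z=Z'\times\R$. The $\R$-coordinate is affine along lines, so any two points of $Z'$ lie on a line of $Z'$. By induction on the dimension $Z$ is Euclidean, and so is $Y$.

Suppose now that $Y$ is the cone over a space $Z$ and contains no line. Then $\diam Z<\pi$, and $Z$ is an Alexandrov space of curvature at least $1$, or a circle if $n=2$. Formula \eqref{e:3.9} still holds, since $Y$ without its vertex is homeomorphic to $Z\times\R$. The distance in $Y$ between points $(x,s)$ and $(y,t)$ with $d(x,y)=\theta$ is $((s-t)^2+4st\sin^2\frac\theta2)^{1/2}$. We integrate the field over the radial segments $\{x\}\times[1,2]$. As in \eqref{e:3.2}, this shows that $k(d)$ is of negative type on $Z$, where
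\[
k(\theta)=\int_1^2\!\!\int_1^2\Big[\Big((s-t)^2+4st\sin^2\frac\theta2\Big)^{\beta/2}-|s-t|^\beta\Big]ds\,dt.
\]
This function is smooth with $k'>0$ on $(0,\pi)$, and $k(\theta)\le c_\beta(2\theta)^{1+\beta}$ by \eqref{e:3.4}. By Lemma \ref{l:main}, $Z$ contains a line, which is impossible as $Z$ is bounded. The claim is proved.

If $v_\infty>0$, take $p_i$ constant and $r_i\to\infty$. The limit is a cone, so it is $\R^n$ by the claim. Then (ii) gives $v_\infty=1$, and $M$ is Euclidean.

It remains to exclude $v_\infty=0$. Let $\gamma$ be a unit speed ray starting at a point $o$, put $p_i=\gamma(i)$, and choose $r_i$ with $v(p_i,r_i)=\frac12$. Then $r_i/i\to0$. Indeed, if $r_i\ge ci$ along a subsequence, then $B(p_i,r_i)\subset B(o,(1+c^{-1})r_i)$, which implies $v_\infty\ge\frac12(1+c^{-1})^{-n}$. In the metric $d/r_i$ the ray thus extends from $p_i$ arbitrarily far in both directions, and the limit $Y$ contains a line. By the claim $Y=\R^n$. Now (ii) gives $v(p_i,r_i)\to1$ along a subsequence, a contradiction. \qed

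\subsection{Proof of Theorem \ref{t:sym}}

Euclidean spaces, spheres and real and complex hyperbolic spaces carry L\'evy's Brownian motion (\cite{Le}, \cite{FH}). The plane $\R P^2$ is treated at the end.

Conversely, let $M$ be a non-Euclidean symmetric space with $\beta(M)>0$. It is the product of a Euclidean space, a compact symmetric space and irreducible symmetric spaces of noncompact type, some of which may be absent (see \cite[Sec.\ 8.3]{W}). Suppose that there is more than one factor. By Theorem \ref{t:prod}(c), $M=N\times\R$, where $N$ is irreducible of noncompact type and $\beta(N)>1$. But $N$ contains an isometric copy of a real hyperbolic plane, whose index is $1$ \cite{I05}. Hence $M$ is either compact or irreducible of noncompact type.

\medskip
\noindent\emph{Noncompact type.} If $M$ is not a real or complex hyperbolic space, its connected isometry group has property (T). Every continuous function of negative type on such a group is bounded \cite{BHV}. As $g\mapsto d(o,go)^\beta$ is unbounded, $\beta(M)=0$.

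\medskip
\noindent\emph{Compact spaces of rank at least two.} A maximal flat of $M$ is a torus $\R^r/\Lambda$, $r\ge2$, whose intrinsic distance agrees with that of $M$ \cite{Sa}. Let $w$ be a shortest nonzero vector of $\Lambda$ and $e$ a unit vector orthogonal to $w$. For $\lambda\in\Lambda\setminus\Z w$ and $|s|\le\frac12$,
\[
|sw-\lambda|^2-|sw|^2\ge|\lambda|^2-|\langle w,\lambda\rangle|>0.
\]
Since $\Lambda$ is discrete, for all small $|t|$ the lattice points nearest to $sw+te$ belong to $\Z w$. So the torus contains an isometric copy of $(\R w/\Z w)\times[0,\varepsilon]$, and $\beta(M)=0$ by Proposition \ref{p:cut}.

\medskip
\noindent\emph{Compact spaces of rank one.} Apart from spheres and $\R P^2$, each of these contains, up to scale, an isometric copy of $\R P^3$ or $\C P^2$. We treat these two spaces and $\R P^2$ together. Points are represented by unit vectors of $\R^4$, $\C^3$ or $\R^3$, with $d(p,q)=\arccos|\langle p,q\rangle|$. Let $e_0,e_1$ be orthonormal and let $W$ be their orthogonal complement. Its real dimension $m$ is $2$ for $\R P^3$ and $\C P^2$, and $1$ for $\R P^2$. For $z\in B=\{z\in W:|z|\le\frac1{10}\}$ put $\rho(z)=(1+|z|^2)^{-1/2}$ and
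\[
x_h=(\cos h)e_0+(\sin h)e_1,\qquad y_h(z)=(\cos h)\rho(z)(e_1+z)-(\sin h)e_0.
\]
Let $X$ be a field with $2H=\beta\in(0,1)$, and for small $h>0$ define
\[
U=X(x_h)-X(x_0),\qquad V=\int_B\big(X(y_h(z))-X(y_0(z))\big)dz.
\]
Up to terms of order $h^3$, the moduli of the inner products of the pairs $(x_0,y_0)$, $(x_h,y_0)$, $(x_0,y_h)$, $(x_h,y_h)$ are $0$, $\rho h$, $h$, $(1-\rho)h$. We have $(\arccos u)^\beta=(\pi/2)^\beta-\kappa u+O(u^2)$ with $\kappa>0$. So by \eqref{e:3.1},
\begin{equation}\label{e:3.10}
|\E UV|=\kappa h\int_B\rho(z)dz+O(h^2)\ge ch.
\end{equation}
The covariance of the integrands of $V$ at $z$ and $z'$ is at most $h^\beta$ in absolute value. If $|z-z'|\ge Ch$, it is also at most $Ch^2|z-z'|^{\beta-2}$. This follows from \eqref{e:3.1}, because $d^2$ is smooth near the diagonal and hence the mixed second derivatives of $d^\beta$ are $O(d^{\beta-2})$. Therefore
\[
\E V^2\le Ch^2\quad\text{if }m=2,\qquad\qquad \E V^2\le Ch^{1+\beta}\quad\text{if }m=1.
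\]
As $\E U^2=h^\beta$, \eqref{e:3.10} gives $h\le Ch^{1+\beta/2}$ if $m=2$, which fails for small $h$. If $m=1$ it gives $h\le Ch^{\beta+1/2}$, that is, $\beta\le\frac12$.

\medskip
\noindent\emph{Existence on $\R P^2$.} Let $P_l$ be the Legendre polynomials. By the expansion in spherical harmonics, $d^\beta$ is of negative type on $\R P^2$ if
\[
a_l=\int_0^{\pi/2}\theta^\beta P_l(\cos\theta)\sin\theta\,d\theta\le0\qquad\text{for all even }l\ge2.
\]
Using Legendre's equation and integrating by parts twice we get
\[
-l(l+1)a_l=\beta\big(I_l(\beta)-J_l(\beta)\big),
\]
where, with $q(\theta)=(\sin\theta-\theta\cos\theta)/\theta^2\ge0$,
\begin{align*}
I_l(\beta)&=\beta\int_0^{\pi/2}\theta^{\beta-2}P_l(\cos\theta)\sin\theta\,d\theta,\\
J_l(\beta)&=\int_0^{\pi/2}\theta^\beta q(\theta)P_l(\cos\theta)\,d\theta+\Big(\frac\pi2\Big)^{\beta-1}P_l(0).
\end{align*}
We have $|P_l(\cos\theta)|\le C(l\theta)^{-1/2}$ on $(0,\frac\pi2]$ (\cite[Thm.\ 7.3.3]{Sz}). Also $P_l(\cos\theta)\ge\frac12$ for $\theta\le1/l$, since $|P_l'|\le l(l+1)/2$. Splitting $I_l$ at $\theta=1/l$ we obtain, uniformly in $0<\beta\le\frac14$,
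\[
I_l(\beta)\ge\Big(\frac1\pi-C\beta\Big)l^{-\beta},\qquad |J_l(\beta)|\le Cl^{-1/2}.
\]
Hence there are $\beta_0>0$ and $l_0$ such that $a_l<0$ for all $\beta\le\beta_0$ and all even $l\ge l_0$. For each of the remaining $l$, $I_l(\beta)\to1$ as $\beta\to0$, whereas
\[
\lim_{\beta\to0}J_l(\beta)<\int_0^{\pi/2}q(\theta)d\theta+\frac2\pi=1.
\]
So all the coefficients $a_l$ with even $l\ge2$ are negative when $\beta$ is small enough. \qed

\end{document}
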